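\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\renewcommand{\arraystretch}{1.35}
\title{\bf Global late-time dynamics of coincident $f(Q)$ gravity with a DBI-essence scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Coincident $f(Q)$ gravity with dust and a DBI-essence field, whose potential and warp factor are exponential, has been studied through the linear stability of its critical points. We determine the future of every expanding flat FLRW solution with non-zero dust density. The result holds for every non-constant exponential potential, every exponential warp factor and a broad class of functions $f$. This class contains the models $f=Q+nQ^m$ and $f=Qe^{\beta Q_0/Q}$ for all values of their parameters. Unless the expansion ends in finite time, the equation of state, the Lorentz factor and the deceleration parameter approach explicit limits. This gives a necessary and sufficient condition for late-time acceleration. For $n>0$ and $1/2<m<1$, the power-law model is bistable in an explicit range of DBI parameters. Almost every solution then ends either on a tracker or in an ultra-relativistic state in which the field survives as a finite fraction of the dust. In the exponential model with $\beta>0$, every solution approaches a de Sitter state, and every phantom phase is transient.
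\end{abstract}

\section{Introduction}

Supernova observations show that the expansion of the universe is accelerating \cite{Riess,Perlmutter}. Apart from a cosmological constant, the two usual explanations are a dynamical dark energy field and a modification of gravity.

The Dirac--Born--Infeld (DBI) field is a candidate of the first kind. It describes a brane in a warped throat, and its velocity obeys a speed limit set by the brane tension \cite{ST,MY}. Its critical points in general relativity (GR) were studied by Guo and Ohta \cite{GO}, by Ahn, Kim and Linder \cite{AKL1,AKL2}, and by Copeland, Mizuno and Shaeri \cite{CMS}. These authors found ultra-relativistic states with equation of state $-1$, ultra-relativistic power laws, and states with constant Lorentz factor. They also found pressureless ultra-relativistic points, similar to tachyon matter \cite{Sen}. In the analysis of \cite{CMS} the pressureless points are unstable.

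Symmetric teleparallel or $f(Q)$ gravity \cite{BHK,BHKP} is a candidate of the second kind. In the coincident gauge its flat cosmology is governed by an algebraic Friedmann equation, as is that of teleparallel gravity. For perfect fluids this fact has been used to treat arbitrary $f$ and to locate de Sitter points and finite-time singularities \cite{HJU,BJL}. The exponential model was proposed in \cite{ABS}. Its phase space with a fluid, and that of the power-law model, were studied in \cite{KDSY}. Scaling and tracking scalar fields with a modified Friedmann equation were constructed in \cite{TS,DKS}, and a DBI field of tachyon form was added to $f(Q)$ gravity in \cite{GSS}.

The closest work is that of Mandal, Debnath and Pradhan \cite{MDP}. They combined dust and DBI-essence with the power-law and exponential $f(Q)$ models, listed critical points with finite Lorentz factor, and examined their linear stability. A local analysis does not decide where a given solution goes, and it does not see end states at which a variable diverges. Global theorems are available for a canonical field in GR. Alho, Lim and Uggla \cite{ALU} proved with monotone and Dulac functions that the stable points of Copeland, Liddle and Wands \cite{CLW} attract all interior orbits, and Rendall \cite{Rendall} justified the slow-roll approximation at late times. We know of no published global theorem for DBI-essence in $f(Q)$ gravity.

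In this article we prove such a theorem. It covers arbitrary initial data and all bifurcation values of the parameters, and it depends on $f$ only through the low-density behaviour of the Friedmann equation. It shows when the stable points of \cite{MDP} are global attractors, and it supplies the end states in all other cases. In particular, the pressureless ultra-relativistic state becomes an attractor when Hubble friction is weaker than in GR, and it can coexist with a stable tracker.

Section~\ref{sec2} contains the field equations. In Section~\ref{sec3} we introduce the dynamical variables, tabulate the end states and state the theorem. Its three subsections give the proof and the applications to the two models. Section~\ref{sec4} contains the conclusions.

\section{Background of symmetric teleparallel $f(Q)$ gravity}\label{sec2}

We set $8\pi G=1$ and consider the action
\begin{equation}
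S=\int\Big(\tfrac12 f(Q)+L_{DBI}+L_M\Big)\,d{\rm vol},\qquad
L_{DBI}=T(\phi)\Big(1-\sqrt{1+(\partial\phi)^2/T(\phi)}\Big)-V(\phi).
\end{equation}
Here $f$ is smooth for $Q>0$, $L_M$ describes dust, and the tension $T$ is the inverse of the warp factor. We take
\begin{equation}
V=V_0e^{\lambda\phi},\qquad T=T_0e^{-\mu\phi},\qquad V_0,T_0>0,\qquad \lambda\neq0 .
\end{equation}
The model of \cite{MDP} has $V_0=T_0=1$. We leave aside $\lambda=0$, for which the potential is a cosmological constant. Put
\[
\ell=|\lambda|,\qquad r=-\mu/\lambda .
\]
After reflecting $\phi$ if necessary, we have $V=V_0e^{-\ell\phi}$ and $T=T_0e^{-r\ell\phi}$, so $T\propto V^r$.

In a flat FLRW spacetime with scale factor $a$ and Hubble rate $H$, the coincident gauge gives $Q=6H^2$. Let $\nu=(1-\dot\phi^2/T)^{-1/2}$ be the Lorentz factor, $c=1/\nu$ the sound speed, $P=\nu\dot\phi$ the momentum, and $K=(\nu-1)T$ the kinetic energy density. Then
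\begin{equation}\label{ids}
\rho_\phi=K+V,\qquad p_\phi=cK-V,\qquad \nu^2=1+\frac{P^2}{T},\qquad \dot\phi^2=(1-c^2)T=c(1+c)K .
\end{equation}
With $\rho=\rho_M+\rho_\phi$ and $p=p_\phi$, the field equations are \cite{BHK,MY,MDP}
\begin{gather}
F(Q):=Qf_Q-\tfrac12 f=\rho,\qquad -2\dot H=\frac{\rho+p}{2F_Q},\label{fried}\\
\dot\phi=\frac P\nu,\qquad \dot P=-3HP+\ell V+r\ell T\,\frac{(\nu-1)^2}{2\nu},\qquad \dot\rho_M=-3H\rho_M .\label{kg}
\end{gather}
Equations \eqref{kg} imply $\dot\rho=-3H(\rho+p)$, where $\rho+p=\rho_M+(1+c)K$. Thus the second equation of \eqref{fried} follows from the first.

A \emph{branch} is a maximal interval of $Q>0$ on which $F>0$ and $F_Q\ne0$. On a branch, the expanding root of \eqref{fried} is a smooth function $H=h(\rho)>0$, defined for $\rho_-<\rho<\rho_+$. By a \emph{solution} we mean a solution of \eqref{kg} with $H=h(\rho)$ and $\rho_M>0$. The initial data $(\phi,P,\rho_M)$ form an open subset of $\mathbb R^3$.

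We write $\omega=p/\rho$, $\omega_\phi=p_\phi/\rho_\phi$ and $s=d\ln h/d\ln\rho=F/(2QF_Q)$. The deceleration parameter $q$ and the effective equation of state are given by
\begin{equation}\label{eps}
\epsilon:=-\frac{\dot H}{H^2}=3s(1+\omega),\qquad q=\epsilon-1,\qquad \omega_{eff}=\tfrac23\epsilon-1 .
\end{equation}
Note that $-V/\rho\le\omega\le1$ and $\omega_\phi\le c$.

Since $\rho$ decreases, only the lower end of a branch matters for the future. We consider three types.
\begin{itemize}
\item \textbf{Type S (finite lifetime):} $\rho_->0$, the function $h$ has a finite limit at $\rho_-$, and $1/h$ is integrable there.
\item \textbf{Type O (overdamped):} $\rho_-=0$, and as $\rho\to0$ the function $s$ stays bounded and $\rho/h^2\to0$. This includes every \emph{de Sitter branch}, meaning one that ends at a simple zero $Q_*=6H_*^2>0$ of $F$.
\item \textbf{Type P$_\alpha$ (power law), $0<\alpha\le1$:} $\rho_-=0$, and both $s-1/(2\alpha)$ and $\rho\,ds/d\rho$ are $O(\rho^\delta)$ for some $\delta\in(0,1]$. Then $h\sim h_0\rho^{1/(2\alpha)}$ with $h_0>0$. GR has $\alpha=1$ and $3h_0^2=1$.
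\end{itemize}
We shall see that every branch of the two models of \cite{MDP} has one of these types. Throughout, $A\sim B$ means $A/B\to1$, and $C$ without a subscript is a positive constant that may depend on the solution.

\section{Dynamical system analysis}\label{sec3}

A prime denotes $d/dN$, where $N=\ln a$. With $v=\ell\phi'$, equations \eqref{kg} give
\begin{equation}\label{master}
K'=-3(1+c)K+vV,\qquad V'=-vV,\qquad T'=-rvT,\qquad \Big(\ln\frac{\rho_\phi}{\rho_M}\Big)'=-3\omega_\phi .
\end{equation}
We use the variables
\begin{equation}
\zeta=\sqrt{\frac K{\rho_\phi}},\qquad \xi=\frac{\ell\sqrt{2\rho_\phi}}{H},\qquad g=\nu-1,\qquad \sigma=\frac VT .
\end{equation}
The first two are DBI versions of the quintessence variables of \cite{AUW}. Define also
\[
\eta=\sqrt{c(1+c)/2},\qquad \Gamma=3\sqrt{2(1+\nu)} .
\]
As functions of $g$, $\eta\le1$ is decreasing and $\Gamma$ increases to infinity. Their product is $\eta\Gamma=3(1+c)$. When $\dot\phi>0$,
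\begin{equation}\label{alg}
v=\eta\xi\zeta,\qquad 1+\omega_\phi=(1+c)\zeta^2,\qquad g(1-\zeta^2)=\sigma\zeta^2,
\end{equation}
and \eqref{master} becomes
\begin{align}
\zeta'&=\tfrac12(1-\zeta^2)\,\eta\,(\xi-\Gamma\zeta),\label{dz}\\
\xi'&=\xi\big[\epsilon-\tfrac32(1+\omega_\phi)\big],\label{dx}\\
g'&=\eta\big[g(r\xi\zeta-\Gamma)+\sigma\xi\zeta\big].\label{dg}
\end{align}

The end states are listed in Table~\ref{t1}, and Table~\ref{t2} says which of them is reached. The tables use the following constants. For $r\le1$, let $\sigma_\infty=0$ if $r<1$ and $\sigma_\infty=V_0/T_0$ if $r=1$. For $\alpha=1$, let $k=\lambda^2/(3h_0^2)$, and let $\nu_0$ be the larger root of
\begin{equation}\label{nu0}
3(\nu^2-1)=k(\nu-1+\sigma_\infty).
\end{equation}
For $1/2<\alpha<1$, let $\sigma_\alpha=1-2\sqrt{\alpha(1-\alpha)}$. When $\sigma_\infty\le\sigma_\alpha$, let $\nu_-\le\nu_+$ be the roots of
\begin{equation}\label{nupm}
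(1-\alpha)\nu^2-(1-\sigma_\infty)\nu+\alpha=0 .
\end{equation}
For $\alpha<1$ and $r=1/\alpha$, let $y_*$ be the unique root in $(0,1)$ of
\begin{equation}\label{ystar}
3(1-y)=\kappa\,y^{1/(2\alpha)},\qquad \kappa=\ell\sqrt{T_0}\,V_0^{-r/2}/h_0 .
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|c|c|c|c|}
\hline
End state & Description & $\rho_\phi/\rho$ & $\omega_\phi$ & $\nu$ & $q$\\
\hline\hline
$C_1$ & slow roll & $1$ & $-1$ & see \eqref{slow} & $-1$\\ \hline
$C_2$ & ultra-relativistic power law & $1$ & $-y_*$ & $\infty$ & $\frac{3(1-y_*)}{2\alpha}-1$\\ \hline
$C_3$ & DBI dust & in $(0,1)$ & $0$ & $\infty$ & $\frac3{2\alpha}-1$\\ \hline
$C_4$ & subdominant kinetic field & $0$ & $1$ & $1$ & $\frac3{2\alpha}-1$\\ \hline
$C_5$ & field domination & $1$ & $\frac{k}{3\nu_0}-1$ & $\nu_0$ & $\frac k{2\nu_0}-1$\\ \hline
$C_6$ & matter scaling & $\frac{3}{k(1-\sigma_\infty)}$ & $0$ & $\frac1{1-\sigma_\infty}$ & $\frac12$\\ \hline
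$C_{7\pm}$ & trackers & $0$ & $\frac1\alpha-1$ & $\nu_\pm$ & $\frac3{2\alpha}-1$\\ \hline
\end{tabular}
\caption{Limits as $t\to\infty$. For $C_3$, the limit of $\rho_\phi/\rho$ may depend on the solution.}
\label{t1}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Branch & DBI parameters & End state\\
\hline\hline
O & all & $C_1$\\ \hline
P$_\alpha$, $\alpha\le1$ & $r>1/\alpha$ & $C_1$\\ \hline
P$_1$ & $r\le1$ and $k(1-\sigma_\infty)\le3$ & $C_5$\\
 & $r\le1$ and $k(1-\sigma_\infty)>3$ & $C_6$\\ \hline
P$_\alpha$, $\alpha<1$ & $r=1/\alpha$ & $C_2$\\
 & $1<r<1/\alpha$ & $C_3$\\ \hline
P$_\alpha$, $1/2<\alpha<1$ & $r=1$ and $\sigma_\infty>\sigma_\alpha$ & $C_3$\\
 & $0<r\le1$ and $\sigma_\infty\le\sigma_\alpha$ & $C_3$, $C_{7-}$ or $C_{7+}$\\
 & $r\le0$ & $C_{7-}$\\ \hline
P$_{1/2}$ & $r=1$ & $C_3$\\
 & $0<r<1$ & $C_3$ or $C_4$\\ \hline
P$_\alpha$, $\alpha<1/2$ & $0<r\le1$ & $C_3$\\ \hline
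P$_\alpha$, $\alpha\le1/2$ & $r\le0$ & $C_4$\\ \hline
\end{tabular}
\caption{The end state reached from arbitrary initial data, with $r=-\mu/\lambda$.}
\label{t2}
\end{table}

\begin{theorem}
Let $\lambda\ne0$ and let $\mu$ be arbitrary.
\begin{enumerate}
\item[(i)] On a branch of type {\rm S}, every solution reaches $\rho_-$ in finite time and with finite scale factor.
\item[(ii)] On a branch of type {\rm O} or {\rm P}$_\alpha$, every solution exists for all future time, $a\to\infty$ and $\rho\to0$. The solution converges to an end state given by Table~\ref{t2}, in the sense that it has the limits of Table~\ref{t1}.
\item[(iii)] Every alternative in Table~\ref{t2} occurs. If $1/2<\alpha<1$, $0<r\le1$ and $\sigma_\infty<\sigma_\alpha$, the initial data leading to $C_3$ and to $C_{7-}$ form two non-empty open sets. The remaining data lead to $C_{7+}$ and have Lebesgue measure zero.
\end{enumerate}
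\end{theorem}

\begin{corollary}
In case {\rm(ii)}, $\lim q$ does not depend on the initial data. It is negative exactly in the following cases:
\begin{enumerate}
\item[(a)] type {\rm O};
\item[(b)] type {\rm P}$_\alpha$ with $r>1/\alpha$;
\item[(c)] type {\rm P}$_1$ with $r\le1$ and $k^2+4k(1-\sigma_\infty)<12$;
\item[(d)] type {\rm P}$_\alpha$ with $\alpha<1$, $r=1/\alpha$ and $\kappa<2\alpha(1-2\alpha/3)^{-1/(2\alpha)}$.
\end{enumerate}
\end{corollary}

The corollary is read from the tables. The state $C_5$ accelerates when $\nu_0>k/2$. The smaller root of \eqref{nu0} is at most $k/6$, so evaluating \eqref{nu0} at $k/2$ gives (c). The inequality in (c) fails whenever $C_6$ is reached. The state $C_2$ accelerates when $y_*>1-2\alpha/3$, which is (d).

\subsection{General model: analysis of the end states}

We now prove the theorem.

\begin{itemize}
\item \textbf{Existence and decay of the density.}
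Since $\rho$ decreases, $V$, $K$ and $\dot\phi^2\le2K$ are bounded. On a bounded time interval, $\phi$ and $P$ are therefore bounded, and $\rho\ge V$ stays away from zero. Hence $H$ is bounded there and $\rho_M$ stays away from zero. The solution can thus stop only by reaching a positive $\rho_-$, and it does so with finite $a$.

Suppose that it exists for all $t\ge0$ and that $\rho\to\rho_\infty>0$. Then $H$ is bounded and
\[
\int_0^\infty(\rho+p)\,dt=\int_{\rho_\infty}^{\rho(0)}\frac{d\rho}{3h(\rho)}<\infty .
\]
The function $\rho-V$ lies between $0$ and $\rho+p$ and has a bounded derivative, so it tends to zero. Thus $V\to\rho_\infty$, $\phi$ converges and $P\to0$. But then \eqref{kg} gives $\dot P\to\ell\rho_\infty>0$, a contradiction.

This proves (i), and it shows that $\rho\to0$ in case (ii). In that case $\rho_M\to0$ and $V\to0$, so $N\to\infty$ and $\phi\to\infty$. In particular $P>0$ at some time. It stays positive, because $\dot P=\ell V>0$ at $P=0$. From now on we work at late times, where \eqref{alg}--\eqref{dg} hold and $0<\zeta<1$.

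\item \textbf{Estimates for the Lorentz factor.}
For $r>0$, eliminating $\sigma$ from \eqref{dg} gives
\begin{equation}\label{gineq}
(\ln g)'=\eta\Big[\xi\,\frac{r\zeta^2+1-\zeta^2}{\zeta}-\Gamma\Big]\ge\eta\big[\min(r,1)\,\xi-\Gamma\big].
\end{equation}
We shall use four facts.
\begin{enumerate}
\item[(E1)] If $r\le0$, then $\nu\to1$. Indeed $K\to0$ while $T$ is bounded below.
\item[(E2)] If $r>0$ and $\xi\to\infty$, then $\nu\to\infty$. Indeed, below any fixed level of $g$, \eqref{gineq} eventually gives $(\ln g)'\ge1$.
\item[(E3)] If $r\le1$ and $\xi$ is bounded, then $g$ is bounded. Indeed $\sigma\to\sigma_\infty$, so \eqref{dg} is negative for large $g$.
\item[(E4)] If $r>0$, then $\frac d{dt}T^{-1/2}=\frac12r\ell\sqrt{1-c^2}$, so $V\ge Ct^{-2/r}$. If also $\nu\to\infty$, then $T\sim4/(\mu t)^2$ and $t\ell\dot\phi\to2/r$.
\end{enumerate}

\item \textbf{End state $C_1$.}
In type O we have $v^2\le2\ell^2\rho/H^2\to0$. In type P$_\alpha$ with $r>1/\alpha$, the speed limit gives $v^2\le\ell^2T/H^2\le C\rho^{r-1/\alpha}\to0$. By \eqref{master},
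\[
(\rho_M/V)'=(v-3)\,\rho_M/V,\qquad (K/V)'=v+(v-3-3c)\,K/V .
\]
Both ratios therefore tend to zero. Hence $\rho\sim V$, and $\omega$ and $\omega_\phi$ tend to $-1$. Since $s$ is bounded, $\epsilon\to0$ and $H\sim h(V)$.

By \eqref{ids} and \eqref{kg}, the ratio $Z=3HP/(\ell V)$ satisfies
\[
Z'=3-\Big(3+\epsilon-v-\frac{rv}2\,\frac{\nu-1}{\nu+1}\Big)Z=3-(3+o(1))Z .
\]
Thus $Z\to1$, that is,
\begin{equation}\label{slow}
P\sim\frac{\ell V}{3h(V)},\qquad \nu^2-1\sim\frac{\lambda^2V^2}{9\,T\,h(V)^2}.
\end{equation}
In type P$_\alpha$ the last expression is asymptotic to $CV^{2-r-1/\alpha}$, which diverges. Then (E4) gives $H\sim Ct^{-1/(r\alpha)}$.

\item \textbf{End state $C_2$.}
Let $\alpha<1$ and $r=1/\alpha$. The fraction $y=V/\rho$ obeys
\[
y'=y\Big[3\Big(1-y+\frac{cK}\rho\Big)-(\kappa+o(1))\sqrt{1-c^2}\;y^{1/(2\alpha)}\Big].
\]
The bracket is positive for small $y$, so $y$ is bounded away from zero. Hence $\xi^2\ge2\ell^2y\rho/H^2\to\infty$, and $c\to0$ by (E2). The bracket is now $3(1-y)-\kappa y^{1/(2\alpha)}+o(1)$. Its main part is strictly decreasing and vanishes at $y_*$, so $y\to y_*$. Therefore $\omega\to-y_*<0$, and $(\ln(\rho_M/\rho))'=3\omega$ gives $\rho_M/\rho\to0$.

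\item \textbf{The expansion law for $\alpha<1$ and $r<1/\alpha$.}
We first show that the potential becomes negligible in the total density. Let $r_1=\max(1,r)$ and choose $\theta>1$ with $\theta r_1<1/\alpha$. For $W=\ln(V/\rho^\theta)-\zeta$, equations \eqref{master} and \eqref{dz} give
\[
W'\le-\eta\xi\Big[\zeta+\frac{1-\zeta^2}2\Big]+6\theta+3\le-\frac{\eta\xi}2+6\theta+3 .
\]
Moreover,
\[
c\rho_\phi=T\,\frac{K+V}{K+T}\ge\min(V,T)\ge CV^{r_1}.
\]
Whenever $W\ge0$ we have $V\ge\rho^\theta$, and so
\[
\eta^2\xi^2\ge\ell^2c\rho_\phi/H^2\ge C\rho^{\theta r_1-1/\alpha}.
\]
The right side tends to infinity. Hence $W'<0$ whenever $W\ge0$ at late times. It follows that $W$ is bounded above and $V\le C\rho^\theta$.

Consequently $\omega\ge-C\rho^{\theta-1}$, and $\rho'\le-2\rho$ eventually. The positive part of $(\ln a^3\rho)'=-3\omega$ is thus integrable in $N$. Since $a^3\rho$ is at least the positive constant $a^3\rho_M$, it has a finite positive limit. In particular $\rho_\phi/\rho$ converges. Integrating $H\sim Ca^{-3/(2\alpha)}$ gives
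\begin{equation}\label{law}
a\sim Ct^{2\alpha/3},\qquad tH\to2\alpha/3 .
\end{equation}
Put $\omega_*=1/\alpha-1$. Equations \eqref{eps} and \eqref{dx} now give, for some $\delta_1>0$,
\begin{equation}\label{xlow}
(\ln\xi)'\ge\tfrac32(\omega_*-\omega_\phi)-Ce^{-\delta_1N}.
\end{equation}

\item \textbf{End states $C_3$ and $C_4$.}
We keep $\alpha<1$ and $r<1/\alpha$. Suppose first that $\xi\to\infty$.

If $r>0$, then $\nu\to\infty$ by (E2), and $v\to3/(r\alpha)$ by (E4) and \eqref{law}. By \eqref{master},
\[
(\ln g)'\ge rv-3(1+c)\to\frac3\alpha-3>0,\qquad
\Big(\ln\frac KV\Big)'\ge v-3(1+c)\to\frac3{r\alpha}-3>0 .
\]
Hence $|\omega_\phi|\le c+V/K$ decays exponentially in $N$, and $\rho_\phi/\rho_M$ has a finite positive limit. This is $C_3$.

If $r\le0$, then $\nu\to1$ by (E1), and \eqref{dz} gives $\zeta\to1$. Thus $\omega_\phi\to1$ and $\rho_\phi/\rho_M\to0$. This is $C_4$. Here $(\ln\xi)'\to\frac32(\omega_*-1)$, so this case requires $\alpha\le1/2$.

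The hypothesis $\xi\to\infty$ is automatic in two ranges. For $r>1$, (E4) and \eqref{law} give $\xi^2\ge Ct^{2-2/r}$. For $\alpha<1/2$ it follows from \eqref{xlow}, because $\omega_*>1$.

Now let $\alpha=1/2$ and $r\le1$, so that $\omega_*=1$. By \eqref{xlow}, either $\xi\to\infty$, or $\xi$ converges and $\int(1-\omega_\phi)\,dN<\infty$. In the second case $\omega_\phi'$ is bounded, by (E3), \eqref{dz} and \eqref{dg}. So $\omega_\phi\to1$, which implies $\nu\to1$ and $\rho_\phi/\rho_M\to0$. This is again $C_4$. It cannot happen for $r=1$, since $\zeta\to1$ and $g\to0$ force $\sigma\to0$ in \eqref{alg}.

\item \textbf{A trapping region for $C_3$.}
Let $\alpha<1$ and $0<r\le1$. Choose $g_1>0$ with $1/(1+g_1)<\omega_*/2$, and choose $\rho_1$ so that $2s\ge1+\omega_*/2$ for $\rho\le\rho_1$. Define the open set
\[
\mathcal D=\{P>0,\ \rho<\rho_1,\ g>g_1,\ \xi>2\Gamma(g_1)/r\}.
\]
We claim that $\xi'>0$ whenever $g\ge g_1$ and $\rho\le\rho_1$. Indeed, $\omega\ge\min(0,\omega_\phi)$. By \eqref{eps} and \eqref{dx}, $(\ln\xi)'$ is therefore at least $\frac32(2s-1)(1+\omega_\phi)$ if $\omega_\phi\le0$, and at least $\frac32(2s-1-c)$ otherwise. Both bounds are positive.

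By \eqref{gineq}, $g'>0$ on the side $g=g_1$ of $\mathcal D$. So $\mathcal D$ is forward invariant. Inside it $\omega_\phi<\omega_*/2$, so \eqref{xlow} gives $\xi\to\infty$ and the solution tends to $C_3$. Conversely, a solution tending to $C_3$ has $g\to\infty$ and $\xi\to\infty$, and so it enters $\mathcal D$. The basin of $C_3$ is therefore open.

To see that $\mathcal D$ is non-empty, take $g=2g_1$, $\rho_M=\rho_\phi$ and $\phi$ large. Then $\rho$ is small and $\xi^2=\ell^2\rho/H^2$ is large.

\item \textbf{A dichotomy for $1/2<\alpha<1$ and $r\le1$.}
We show that $\xi$ is bounded unless it tends to infinity. Suppose that it does not tend to infinity. Since $\rho/H^2\to\infty$, the limit of $\rho_\phi/\rho$ must then be zero. Hence $\epsilon\to3/(2\alpha)$.

As $\omega_*<1$, we can fix $g_0>0$ with $1/(1+g_0)>\omega_*$. There is a $\xi_0$ such that, at late times, $\xi\ge\xi_0$ implies $g<g_0$. For $r\le0$ this follows from (E1). For $r>0$, suppose that $\xi\ge\xi_0$ and $g\ge g_0$ at a late time. Since $\xi'\ge-3\xi$, we have $\xi\ge e^{-3}\xi_0$ during the next e-fold. During that e-fold, as long as $g\le2g_1$, \eqref{gineq} gives for large $\xi_0$
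\[
(\ln g)'\ge\eta(2g_1)\big[re^{-3}\xi_0-\Gamma(2g_1)\big].
\]
If $\xi_0$ is large enough, the solution therefore enters $\mathcal D$ within that e-fold. This would give $\xi\to\infty$, which is excluded.

Finally, use $\omega_\phi=c-(1+c)(1-\zeta^2)$ in \eqref{dx}. Together with \eqref{dz}, this gives
\[
(\ln\xi-\zeta)'\le\tfrac32(\omega_*-c)+(1-\zeta^2)\big(6-\tfrac12\eta\xi\big)+o(1).
\]
At late times the right side is negative whenever $\xi$ is large, because then $g<g_0$. So $\ln\xi-\zeta$ is bounded above, and $\xi$ is bounded.

\item \textbf{The limit system.}
It remains to treat $1/2<\alpha\le1$ and $r\le1$ with $\xi$ bounded. For $\alpha=1$ this bound is automatic, since $\rho_\phi\le\rho$. By (E3), $g$ is also bounded.

Let $\chi=\lim H^2/(2\ell^2\rho)$. It equals $1/(6k)$ for $\alpha=1$ and $0$ for $\alpha<1$. Thus $\rho_\phi/\rho=\chi\xi^2+o(1)$ and $\chi\omega_*=0$. Up to terms that tend to zero, $(\zeta,\xi,g)$ solves the autonomous system formed by \eqref{dz}, by \eqref{dg} with $\sigma=\sigma_\infty$, and by
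\begin{equation}\label{dxlim}
\xi'=\tfrac32\,\xi\,(1-\chi\xi^2)(\omega_*-\omega_\phi).
\end{equation}
Let $\mathcal L$ be the set of limit points of the solution as $N\to\infty$. On $\mathcal L$ we have $\chi\xi^2\le1$ and $g(1-\zeta^2)=\sigma_\infty\zeta^2$.

We use two published results on bounded solutions of $X'=G(X)+o(1)$ with $G$ smooth.
\begin{enumerate}
\item[(A)] The limit set is non-empty, compact and invariant under the flow of $G$, and the flow restricted to it has no proper attractor (\cite{MST}; \cite[Section 5]{Benaim}). So if it contains an equilibrium that is asymptotically stable within the limit set, the solution converges to that equilibrium.
\item[(B)] In the plane, suppose that $G$ has finitely many equilibria near the limit set. Then that set is a single equilibrium, or contains a periodic orbit, or contains a closed chain of equilibria and connecting orbits \cite{Thieme}.
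\end{enumerate}
The last two cases of (B) cannot occur in a convex region where ${\rm div}(BG)<0$ for some smooth $B>0$. They would enclose an invariant domain whose $B$-weighted area strictly decreases.

We also need the fact that
\begin{equation}\label{notzero}
\xi\not\to0 .
\end{equation}
Indeed, \eqref{dz} gives $({\rm artanh}\,\zeta)'\le\frac12(\xi-3\zeta)$. So $\xi\to0$ would imply $\zeta\to0$, and then $(\ln\xi)'\to3/(2\alpha)>0$, a contradiction.

Where $\zeta<1$ we have $g=\sigma_\infty\zeta^2/(1-\zeta^2)$ on $\mathcal L$, and the limit system is the planar system \eqref{dz}, \eqref{dxlim}. The function $\Xi(\zeta)=\Gamma\zeta$ has a positive derivative. Equations \eqref{alg} give
\begin{equation}\label{rel}
\Xi^2=18\nu(1+\omega_\phi),\qquad \nu(1+\omega_\phi)(\nu-1+\sigma_\infty)=\nu^2-1 .
\end{equation}

\item \textbf{End states $C_5$, $C_6$ and $C_{7-}$: a Lyapunov function.}
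Assume that $\alpha=1$ or $\sigma_\infty=0$. Let $\zeta_e\in(0,1)$ be the smallest $\zeta$ at which $\omega_\phi=\omega_*$ or $\chi\Xi^2=1$. It exists for $\sigma_\infty=0$ because then $\omega_\phi=2\zeta^2-1$, and for $\sigma_\infty>0$ because then $\Xi\to\infty$ as $\zeta\to1$. Put $\xi_e=\Xi(\zeta_e)$ and $\omega_e=\omega_\phi(\zeta_e)\le\omega_*$.

The point $E=(\zeta_e,\xi_e)$ is an equilibrium. For $\alpha<1$ it is $C_{7-}$, with $\nu_-=1$. For $\alpha=1$, \eqref{rel} shows that $\omega_\phi=0$ requires $\sigma_\infty<1$ and $\nu=1/(1-\sigma_\infty)$. At that point $\chi\Xi^2=3/[k(1-\sigma_\infty)]$. So $E=C_6$ if $k(1-\sigma_\infty)>3$. Otherwise $E$ lies on the edge $\chi\xi^2=1$, where \eqref{rel} gives \eqref{nu0}, and $E=C_5$.

The difference $\omega_\phi-\omega_e$ has the sign of $\zeta-\zeta_e$. This is clear for $\sigma_\infty=0$. For $\sigma_\infty>0$ it has the sign of $\nu-1/\nu-(1+\omega_e)(\nu-1+\sigma_\infty)$, which increases strictly with $\nu$ because $\omega_e\le0$.

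Let $\mathcal U$ be the set $\{0\le\zeta<1,\ \xi>0,\ \chi\xi^2<1\}$, with the edge added if $E$ lies on it. On $\mathcal U$ define
\begin{equation}
L=\int_{\xi_e}^{\xi}\frac{(y-\xi_e)\,dy}{y(1-\chi y^2)}+\int_{\zeta_e}^{\zeta}\frac{3\,[\omega_\phi(z)-\omega_e]}{(1-z^2)\,\eta(z)}\,dz .
\end{equation}
This function is smooth, and it is positive except at $E$. Along the planar system,
\begin{equation}
L'=\tfrac32(\omega_*-\omega_e)(\xi-\xi_e)-\tfrac32(\omega_\phi-\omega_e)(\Xi-\xi_e)\le0 .
\end{equation}
Here the first term vanishes unless $E$ is on the edge, and in that case $\xi\le\xi_e$.

Forward orbits stay in compact subsets of $\mathcal U$. Indeed, the first integral diverges at each end of the $\xi$-range that is not in $\mathcal U$. The second diverges as $\zeta\to1$ if $\sigma_\infty=0$, while $\zeta'<0$ near $\zeta=1$ if $\sigma_\infty>0$. Also $L'=0$ forces $\zeta=\zeta_e$, and an orbit can stay on that line only if $\xi=\xi_e$. By LaSalle's principle, $E$ is asymptotically stable and attracts all of $\mathcal U$. By (A), the solution converges to $E$ if $\mathcal L$ meets $\mathcal U$.

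Suppose that $\mathcal L$ misses $\mathcal U$. Near the origin, $\mathcal L$ then lies in the segment $\{\xi=0,\ \zeta<1\}$, along which the flow tends monotonically to the origin. By (A) and \eqref{notzero}, $\mathcal L$ misses this segment too. Next, if $\alpha=1$ and $E$ is not on the edge, then $\zeta'>0$ on the part $0\le\zeta\le\zeta_e$ of the edge. Backward orbits from this part leave $\zeta\ge0$, so $\mathcal L$ misses it as well. Thus every point of $\mathcal L$ has $\zeta=1$, or lies on the edge and has $\omega_\phi>0$.

For $\alpha=1$, it follows that $\omega_\phi>0$ on the compact set $\mathcal L$, since $\omega_\phi=c$ at $\zeta=1$. Then \eqref{master} gives $\rho_\phi/\rho_M\to0$, contrary to \eqref{notzero}. For $\alpha<1$ there is no edge, so $\zeta\to1$. If also $r\le0$, then $(\ln\xi)'\to\frac32(\omega_*-1)<0$ by (E1), again contrary to \eqref{notzero}.

So the solution converges to $E$, except possibly when $\alpha<1$, $0<r<1$ and $\zeta\to1$.

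\item \textbf{End states $C_{7\pm}$: the two remaining cases.}
First let $1/2<\alpha<1$, $0<r<1$ and $\zeta\to1$. The limit system is
\begin{equation}\label{face}
g'=g\eta\,(r\xi-\Gamma),\qquad \xi'=\tfrac32\,\xi\,(\omega_*-c).
\end{equation}
Its origin is a sink that attracts both positive axes. By (A) and \eqref{notzero}, the limit set lies in the quadrant $g,\xi>0$. There the weight $B=1/(g\eta\xi)$ gives the divergence $-\xi^{-1}d\Gamma/dg<0$. By (B), the solution converges to the only equilibrium in the quadrant, which has $\nu=1/\omega_*=\nu_+$. This is $C_{7+}$.

Now let $1/2<\alpha<1$ and $r=1$. Since $g$ is bounded, $\zeta$ stays away from $1$. The function $\xi^2(1-\zeta^2)=2\ell^2V/H^2$ has logarithmic derivative $2\epsilon-v$, which is positive when $\xi$ is small. So $\xi$ stays away from zero. For the planar system, the weight $B=1/[(1-\zeta^2)\eta\xi]$ gives the divergence $-(2\xi)^{-1}d\Xi/d\zeta<0$.

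The equilibria with $\xi>0$ have $\omega_\phi=\omega_*$. By \eqref{rel}, they correspond to the roots $\nu>1$ of \eqref{nupm}. By (B), the solution converges to one of them. The polynomial \eqref{nupm} has positive roots exactly when $\sigma_\infty\le\sigma_\alpha$. Both then exceed $1$, because its value at $1$ is $\sigma_\infty>0$ and their product is $\alpha/(1-\alpha)>1$. If $\sigma_\infty>\sigma_\alpha$ there is no equilibrium, so $\xi$ cannot be bounded and the solution tends to $C_3$.

This completes the proof of (ii). The values of $q$ in Table~\ref{t1} follow from \eqref{eps}.

\item \textbf{The basins of attraction.}
The basin of $C_3$ was treated above. Consider $C_{7\pm}$ with $\sigma_\infty<\sigma_\alpha$. At an equilibrium with $\zeta<1$, the planar Jacobian in $(\zeta,\xi)$ is
\[
\begin{pmatrix}-A\,d\Xi/d\zeta&A\\ -\frac32\xi\,d\omega_\phi/d\zeta&0\end{pmatrix},\qquad A=\tfrac12(1-\zeta^2)\eta>0 .
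\]
For $r<1$, $d\omega_\phi/d\zeta=4\zeta>0$. For $r=1$, \eqref{rel} shows that $\omega_\phi-\omega_*$ is the polynomial \eqref{nupm} times a negative function. So $d\omega_\phi/d\zeta$ is positive at $\nu_-$ and negative at $\nu_+$. For $r<1$, the Jacobian of \eqref{face} at $C_{7+}$ has determinant $-\frac32rg\eta\xi c^2<0$. Hence, in the plane, $C_{7-}$ is a hyperbolic sink and $C_{7+}$ is a hyperbolic saddle.

To pass to the full system, add the coordinate $\tau=H^{\delta_2}$ with $\delta_2>0$ small. Use $(\zeta,\xi,\tau)$ near the equilibria with $\zeta<1$. Near the remaining one use $(g,\hat\xi,\tau)$, where $\hat\xi=\xi\zeta=\ell\sqrt{2K}/H$. For small $\tau>0$ these are coordinates on the space of initial data, since they determine $H$, $K$, $\phi$ and $\rho_M=F(6H^2)-\rho_\phi>0$.

The exact equations depend smoothly on the two planar coordinates and on $s-1/(2\alpha)$, $H^2/\rho$ and $\sigma-\sigma_\infty$. These three quantities are bounded by a positive power of $H$, and so are their first derivatives in the planar coordinates and in $\ln H$. For small $\delta_2$ the system therefore extends in a $C^1$ way across $\tau=0$, where it reduces to the planar one. Since $\tau'=-\delta_2\epsilon\tau$, the third eigenvalue is negative.

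Thus $C_{7-}$ is a sink and has a non-empty open basin. The local stable manifold of $C_{7+}$ is a $C^1$ surface transverse to $\tau=0$. The basin of $C_{7+}$ is a countable union of preimages of this surface under the flow, so it is non-empty and has measure zero. At $\sigma_\infty=\sigma_\alpha$ the two points merge. Two eigenvalues remain negative, and the corresponding stable manifold still meets $\tau>0$.

Finally, we show that $C_4$ occurs for $\alpha=1/2$ and $0<r<1$. With $j=V/K$, \eqref{master} gives
\begin{gather*}
(\ln g)'=(r+j)\eta\hat\xi-3(1+c),\qquad (\ln j)'=3(1+c)-(1+j)\eta\hat\xi,\\
(\ln\hat\xi)'=\epsilon-\tfrac32(1+c)+\tfrac12j\eta\hat\xi .
\end{gather*}
Fix a compact interval $I\subset(6,6/r)$ of positive length. While $\hat\xi\in I$ and $g,j,\rho$ are small, these three quantities decay exponentially at uniform rates. Also $\rho_\phi/\rho=O(\rho)$, so $(\ln\hat\xi)'=O(g+j+\rho^\delta)$. If $\hat\xi$ starts at the midpoint of $I$ and $g,j,\rho$ start small enough, $\hat\xi$ therefore never leaves $I$, and the solution tends to $C_4$. Such data exist: take $\phi$ large, put $K=\sqrt{VT}$, and fix $\rho_M$ by the value of $\hat\xi$. This completes the proof of (iii). \hfill$\square$
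\end{itemize}

\subsection{Power-law model: $f(Q)=Q+nQ^m$}

Here
\[
F=\tfrac12Q+bQ^m,\qquad b=n\big(m-\tfrac12\big),\qquad s=\frac{Q+2bQ^m}{2Q+4bmQ^m}.
\]
For $b\neq0$ and $m>0$, $m\ne1$, the function $s$ is analytic in $Q^{|1-m|}$ near $Q=0$. This gives the estimates required in type P$_\alpha$. For $b<0$ and $m\neq1$, the function $F$ has a zero at $Q_*=(-2b)^{1/(1-m)}$, which is simple because $F_Q(Q_*)=(1-m)/2$. Table~\ref{t3} lists all the branches. For $m=1$ and $n\le-1$ there is none.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Parameters & Branch & Type\\
\hline\hline
$b=0$ & $Q>0$ & P$_1$ with $k=\lambda^2$\\ \hline
$m=1$, $n>-1$ & $Q>0$ & P$_1$ with $k=(1+n)\lambda^2$\\ \hline
$m>1$, $b\neq0$ & $F_Q>0$ & P$_1$ with $k=\lambda^2$\\ \hline
$m>1$, $b<0$ & $F_Q<0$, $Q<Q_*$ & O (de Sitter)\\ \hline
$m<1$, $b<0$ & $Q>Q_*$ & O (de Sitter)\\ \hline
$0<m<1$, $b>0$ & $Q>0$ & P$_m$ with $h_0=b^{-1/(2m)}/\sqrt6$\\ \hline
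$m\le0$, $b>0$ & every branch & S\\ \hline
\end{tabular}
\caption{Branches of the power-law model.}
\label{t3}
\end{table}

\begin{itemize}
\item \textbf{Branches that approach GR.}
Let $k=\lambda^2$. The condition $r<1$ is the same as $\lambda(\lambda+\mu)>0$. In this range, $C_5$ and $C_6$ are the points called $A_2$ and $A_1$ in \cite{MDP}. They attract every solution, for $\lambda^2\le3$ and $\lambda^2>3$ respectively. For $\lambda+\mu=0$ the global attractor has a constant Lorentz factor larger than one, with the value found in the fixed-point analysis of \cite{AKL2}. For $\lambda(\lambda+\mu)<0$ every solution has $\nu\to\infty$ and $\ln a\sim Ct^{1-1/r}$.

The example plotted in \cite{MDP} has $m=1.16$, $\lambda=0.27$ and $\mu=-0.98$, so $r=98/27>1$. On this branch it has $\omega_{eff}\to-1$ but $H\to0$, and it approaches none of the critical points tabulated there.

\item \textbf{De Sitter branches.}
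Every solution has $H\to H_*$. By \eqref{slow}, $\nu^2-1\sim\lambda^2V^2/(9H_*^2T)\propto V^{2-r}$. So the relativistic threshold moves from $r=1$ to $r=2$:
\begin{equation}\label{dsnu}
\nu\to\nu_\infty=\begin{cases}1,&r<2,\\ \sqrt{1+\lambda^2V_0^2/(9H_*^2T_0)},&r=2,\\ \infty,&r>2.\end{cases}
\end{equation}
For $r\le2$ we have $\frac d{dt}V^{-1}=\ell P/(\nu V)\to\lambda^2/(3H_*\nu_\infty)$. Together with (E4), this gives
\begin{equation}\label{dsV}
V\sim\frac{3H_*\nu_\infty}{\lambda^2t}\quad(r\le2),\qquad
V\sim V_0\Big(\frac4{\mu^2T_0t^2}\Big)^{1/r}\quad(r>2),\qquad
t\ell\dot\phi\to\frac2{\max(2,r)} .
\end{equation}
These formulas hold on any de Sitter branch of any $f$.

\item \textbf{Branches with reduced friction.}
For $b>0$ and $0<m<1$, Table~\ref{t2} applies with $\alpha=m$. These end states lie at infinity in the variables of \cite{MDP}, since $\Omega_Q=1-\rho/(3H^2)\to-\infty$. Bistability occurs for $n>0$ and $1/2<m<1$ when
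\[
0<-\mu/\lambda<1,\qquad\text{or}\qquad \mu=-\lambda\ \text{ and }\ V_0/T_0<1-2\sqrt{m(1-m)} .
\]
Both outcomes have $a\sim Ct^{2m/3}$. On the tracker, $\rho_\phi\sim Ct^{-2}$ becomes negligible against the dust. In the other state $\rho_\phi\sim Ca^{-3}$, and (E4) shows that the sound speed decays as $t^{-2(1-m)}$.

\item \textbf{Branches with finite lifetime.}
For $b>0$ and $m<0$, the density reaches the positive minimum of $F$ in finite time. There $F_Q=0$ while $\rho+p\ge\rho_M>0$. By \eqref{fried}, $\dot H$ diverges with $a$ and $H$ finite, which is a sudden singularity. For $b>0$ and $m=0$ we have $3H^2=\rho-b$, and the expansion halts in finite time.
\end{itemize}

\subsection{Exponential model: $f(Q)=Qe^{\beta Q_0/Q}$}

Let $Q_0=6H_0^2$ and $\psi=\beta Q_0/Q$. Then
\begin{equation}
F=\tfrac12Q(1-2\psi)e^\psi,\qquad 2F_Q=(1-\psi+2\psi^2)e^\psi>0 .
\end{equation}
There is a single branch. The case $\beta=0$ is GR, which is of type P$_1$.

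\begin{itemize}
\item \textbf{The case $\beta>0$.}
The branch is $0<\psi<1/2$, and it ends at a de Sitter state with $H_*^2=2\beta H_0^2$. Every solution converges to this state, with the rates \eqref{dsnu} and \eqref{dsV}.

With $\Psi=f-Q$, the variables $x=\Psi/Q$ and $y=-2\Psi_Q$ of \cite{MDP} are both functions of $\psi$, and $2x+y=2\psi e^\psi$. Hence $2x+y\to\sqrt e$ along every solution. All the critical points $B_{i\pm}$ of \cite{MDP} have $2x+y=0$. So none of them is a future end state for $\beta>0$.

\item \textbf{The phantom divide for $\beta>0$.}
The total dark energy density is $\rho_d=3H^2-\rho_M$. It is positive, because $(1-2\psi)e^\psi<1$ for $\psi>0$. Its equation of state $\omega_d$ satisfies
\begin{equation}\label{wd}
(1+\omega_d)\rho_d=-2\dot H-\rho_M=\frac{\rho_M+P\dot\phi}{2F_Q}-\rho_M .
\end{equation}
At late times $2F_Q\to\sqrt e$, and $\rho_M$ decays exponentially in $t$. By \eqref{slow} and \eqref{dsV}, $P\dot\phi$ decays only as a power of $t$. Therefore
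\begin{equation}
1+\omega_d\sim\frac{2}{\max(2,r)}\,\frac{V}{9\sqrt e\,H_*^3\,t}>0 .
\end{equation}
So every phantom phase ends, and $\omega_d$ approaches $-1$ from above.

On the other hand, $2F_Q>1$ for $\psi>0$. By \eqref{wd}, $\omega_d<-1$ at any moment when $\dot\phi=0$. Every solution whose field is released from rest thus crosses the phantom divide from below.

\item \textbf{The case $\beta<0$.}
The branch is $Q>0$, and $\psi\to-\infty$ as $\rho\to0$. Then $s\to0$ and $\rho/H^2\to0$, so the branch is of type O. Moreover $h(\rho)^2\sim|\beta|H_0^2/\ln(1/\rho)$. Equation \eqref{slow} gives $\nu^2-1\sim CV^{2-r}\ln(1/V)$. Hence $\nu\to1$ for $r<2$ and $\nu\to\infty$ for $r\ge2$.

In the first case $\frac d{dt}V^{-1}\sim C\sqrt{\ln(1/V)}$, so $\ln(1/V)\sim\ln t$. In the second, (E4) gives $\ln(1/V)\sim(2/r)\ln t$. Every solution therefore has $q\to-1$ and
\begin{equation}
H^2\sim\max\Big(1,\frac r2\Big)\frac{|\beta|H_0^2}{\ln t}.
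\end{equation}
\end{itemize}

\section{Conclusions}\label{sec4}

We have classified the future of the expanding flat cosmologies of coincident $f(Q)$ gravity with dust and an exponential DBI-essence field. The classification holds for all initial data, and it covers all parameters of the power-law and exponential models. It also covers the log square-root model $f=Q+n\sqrt Q\ln(Q/Q_0)$, an extension suggested in \cite{MDP}. There $F=Q/2+n\sqrt Q$, which gives a de Sitter branch for $n<0$ and a branch of type P$_{1/2}$ for $n>0$.

In the power-law model, the stable points of \cite{MDP} are global attractors on the branches that approach GR, exactly when $\lambda(\lambda+\mu)>0$. Other parameters lead to relativistic states, to de Sitter space, to the states with reduced friction, or to a finite lifetime. With reduced friction the DBI field can end as dust, and for $1/2<m<1$ this state can share the phase space with a stable tracker. In the exponential model with $\beta\ne0$, every solution accelerates at late times, however steep the potential is. For $\beta>0$ the end state is de Sitter space, approached from the non-phantom side.

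These results concern the homogeneous background and its future. We have not classified the past, and we make no claim about inhomogeneous perturbations, for which $f(Q)$ gravity has known strong coupling and ghost problems \cite{BHKP,Gomes}. We have also treated the DBI action as exact at arbitrarily large Lorentz factor. Interactions in the dark sector and non-coincident connections are natural next cases to study.

\end{document}
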